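\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cchi}{\chi_{8d}}
\newcommand{\LF}{L(1/2, F \otimes \chi_{8d})}

\begin{document}

\title[Extreme values from a first moment]
{Extreme values of quadratic twists of Dirichlet-type $L$-functions
from a first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gun and Lunia showed that a suitable linear combination $F$ of complex
Dirichlet characters of odd conductor has $\gg X^{1-\epsilon}$ quadratic
twists, with $X<|d|\le 2X$, for which $|\LF|$ is large. We give a short
proof of their theorem, with a weaker hypothesis and a larger constant.
Weighting the first moment by the conjugate of one root number isolates a
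single character of $F$. The only estimate for character sums then
required is the P\'olya--Vinogradov inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $F=\sum_\psi c_\psi\psi$ be a complex linear combination of Dirichlet
characters modulo $q$, and let $\cchi=\big(\frac{8d}{\cdot}\big)$ be the
Kronecker symbol. The twist of $F$ by $\cchi$ has the Dirichlet-type
$L$-function
$$
L(s,F\otimes\cchi)=\sum_{n\ge1}\frac{F(n)\cchi(n)}{n^s}
=\sum_\psi c_\psi L(s,\psi\otimes\cchi), \qquad \Re(s)>1,
$$
and the last expression continues it to the whole plane. We are concerned
with its size at $s=1/2$, where the summands may cancel one another.

The first two moments of central values of quadratic Dirichlet
$L$-functions were evaluated by Jutila \cite{MJ}. Soundararajan \cite{KS}
found extreme values in this family by his resonance method, and Gun,
Kohnen and Soundararajan \cite{GKS} adapted the method to linear
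combinations arising from cusp forms. Gun and Lunia \cite{GL} then treated
linear combinations of Dirichlet characters. The purpose of this note is a
short proof of their theorem, in the following form.

\begin{thm}\label{mainthm}
Let $q>1$ be odd and let $F=\sum_\psi c_\psi\psi$ be a complex linear
combination of primitive characters modulo $q$, with $c_{\psi_0}\ne0$ for
some non-real character $\psi_0$. Given $\epsilon>0$, for all large $X$ the
inequality
$$
|\LF|>\exp\left(\frac1{15}\sqrt{\frac{\log X}{\log\log X}}\right)
$$
holds for $\gg X^{1-\epsilon}$ fundamental discriminants $8d$ with
$X<d\le 2X$ and $(d,2q)=1$.
\end{thm}

\begin{rmk}
Theorem 1 of \cite{GL} has $1/80$ in place of $1/15$, counts $d$ of both
signs, and assumes that $F\neq 0$ and that $\psi^2$ is primitive modulo $q$
for every $\psi$ occurring in $F$. Such a $\psi$ is primitive and non-real,
so that result is contained in Theorem~\ref{mainthm}. We treat even and odd
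characters together. The reduction to even characters in
\cite[Remark 1.1]{GL} asserts that $\LF=0$ for odd $F$ and $d>0$, which by
Theorem~\ref{mainthm} does not hold in general.
\end{rmk}

The proof in \cite{GL} makes one conjugate pair of $L$-values dominate all
the others, and discards the residue classes of $d$ in which that pair
cancels. It needs an asymptotic formula for a twisted second moment in
arithmetic progressions (compare \cite{AS}), with Poisson summation and an
off-diagonal main term. It also needs a fourth moment bound, which rests on
Heath-Brown's quadratic large sieve.

We avoid both by the following observation. As a function of $d$, the root
number of $\psi\otimes\cchi$ is a constant multiple of the character
$\psi(d)\big(\frac dq\big)$, and different $\psi$ give different
characters. Multiply $\LF$ by the conjugate of the root number belonging to
$\psi_0$. Then every sum in the approximate functional equations oscillates
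with $d$, except the dual sum for $\psi_0$. So a first moment already
separates $\psi_0$ from the rest of $F$, including $\bar\psi_0$.

First moments weighted by root numbers are familiar in the family of all
characters to a large modulus; see \cite[Chapter 4]{BFKMMS} and \cite{AE},
and see \cite{BH} for the related problem of large values with prescribed
argument. What we add is their use to separate the terms of $F$. The rest
of the argument is the resonance method of \cite[\S\S2--3]{KS}, with the
large values counted by H\"older's inequality as in \cite{GKS, GL}.

Section 2 collects the classical facts that we use and states three
propositions. They are proved in \S3, \S4 and \S5, and
Theorem~\ref{mainthm} is deduced from them in \S6.

\section{Preliminaries}

We fix $F$ and $\psi_0$ as in Theorem~\ref{mainthm} and take $X$ large.
Implied constants may depend on $q$, $F$ and $\epsilon$, and $p$ is always
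a prime. Let $\D$ be the set of square-free $d\in(X,2X]$ with $(d,2q)=1$.
For $d\in\D$, the number $8d$ is a fundamental discriminant.

We quote the following textbook results from \cite{MV}.
\begin{enumerate}
\item[(a)] (P\'olya--Vinogradov, \S9.4.) The sum of a non-principal
character modulo $m$ over any interval is $O(\sqrt m\log m)$.
\item[(b)] (Mertens and Dirichlet, \S2.2 and \S4.3.) We have
$\sum_{y<p\le y^2}1/p\to\log2$ as $y\to\infty$. If $\xi$ is a non-principal
character, then $L(1,\xi)\ne0$ and $\sum_p\xi(p)/p$ converges.
\item[(c)] (Approximate functional equation, \S10.1.) Let $\chi$ be
primitive of conductor $f>1$, with Gauss sum $\tau(\chi)$. Write
$\chi(-1)=(-1)^a$ with $a\in\{0,1\}$, and put $b=(2a+1)/4$. Then
$$
L(1/2,\chi)=\sum_{n\ge1}
\Big(\chi(n)+\frac{\tau(\chi)}{i^a\sqrt f}\,\bar\chi(n)\Big)
\frac1{\Gamma(b)\sqrt n}\int_{\pi n^2/f}^\infty t^{b-1}e^{-t}\,dt .
$$
\item[(d)] (Gauss sums, \S\S9.1--9.3.) If $\psi$ is primitive modulo $q$
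and $d\in\D$, then $\psi\otimes\cchi$ is primitive modulo $8dq$, has the
parity of $\psi$, and has Gauss sum $\psi(8d)\cchi(q)\tau(\psi)\sqrt{8d}$.
\end{enumerate}

Let $\psi$ be primitive modulo $q$, with $a$ and $b$ determined by its
parity as in (c). For $x>0$ and every integer $d\ge1$, put
$$
V_\psi(x)=\frac1{\Gamma(b)}\int_{\pi x^2/(8q)}^\infty t^{b-1}e^{-t}\,dt,
\qquad
A(d,\psi)=\sum_{(n,2q)=1}\frac{\psi(n)}{\sqrt n}\Big(\frac{8d}n\Big)
V_\psi\Big(\frac n{\sqrt d}\Big).
$$
For $d\in\D$, (c) and (d) give
\begin{equation}\label{afe}
L(1/2,\psi\otimes\cchi)=A(d,\psi)+\omega_\psi(d)A(d,\bar\psi),
\qquad
\omega_\psi(d)=\psi(8d)\Big(\frac{8d}q\Big)\frac{\tau(\psi)}{i^a\sqrt q},
\end{equation}
where the root number $\omega_\psi(d)$ has modulus $1$. Directly from its
definition, $V_\psi=V_{\bar\psi}$ is positive and decreasing, and
\begin{equation}\label{V}
V_\psi(x)=1+O(x^{1/2})\quad(x>0),\qquad
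V_\psi(n/\sqrt t)\ll e^{-n/\sqrt X}\quad(0<t\le 2X).
\end{equation}

The next lemma is the usual orthogonality relation for this family
(compare \cite[Lemma 3.1]{RS}), with an extra character and a weight. Put
$g(n)=\prod_{p\mid n}\frac p{p+1}$ and $\kappa=g(2q)/\zeta(2)$.

\begin{lem}\label{charsum}
Let $\theta$ be a character modulo $q$ and let $n\ge1$ be coprime to $2q$.
Put $\delta=1$ if $\theta$ is principal and $n$ is a square, and $\delta=0$
otherwise. If $w$ is continuous, non-negative and non-decreasing on
$[X,2X]$, then
$$
\sum_{d\in\D}\theta(d)\cchi(n)w(d)
=\delta\kappa g(n)\int_X^{2X}w(t)\,dt+O\big(w(2X)X^{1/2}n^{1/3}\big).
$$
\end{lem}

\begin{proof}
Let $\eta$ be the character modulo $2qn$ which equals
$\theta(d)\big(\frac dn\big)$ for odd $d$. As $(n,2q)=1$, it is principal
exactly when $\delta=1$. For all $x>0$,
$$
\sum_{m\le x}\eta(m)=\delta\frac{\varphi(2qn)}{2qn}x
+O\big(\min(x,n^{2/3})\big).
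$$
Here the bound $x$ is trivial. The bound $n^{2/3}$ comes from (a) if
$\delta=0$, and from inclusion--exclusion over the divisors of $2qn$ if
$\delta=1$. Inserting $\mu^2(d)=\sum_{k^2\mid d}\mu(k)$ and using
$\sum_{k\ge1}\min(z/k^2,B)\le2\sqrt{zB}$, we obtain
$$
\sum_{d\le z}\mu^2(d)\eta(d)
=\sum_{k\ge1}\mu(k)\eta(k)^2\sum_{m\le z/k^2}\eta(m)
=\delta\kappa g(n)z+O(z^{1/2}n^{1/3}).
$$
Multiply by $\big(\frac8n\big)$, which is $1$ if $\delta=1$, and sum by
parts against $w$.
\end{proof}

Our resonator is a variant of the one at the end of \cite[\S2]{KS}. Set
$$
N=X^{1/36},\qquad T=\frac1{10}\sqrt{\frac{\log X}{\log\log X}},\qquad
\mathcal P=\{p:\ \log X<p\le(\log X)^2\}.
$$
Let $r$ be the real multiplicative function, supported on square-free
products of primes in $\mathcal P$, with $r(p)=T\,\Re(\psi_0(p))/\sqrt p$
for $p\in\mathcal P$. Put
$$
R(d)=\sum_{n\le N}r(n)\cchi(n),\qquad
\RR=\prod_{p\in\mathcal P}\big(1+r(p)^2\big).
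$$
Since $X$ is large, no prime in $\mathcal P$ divides $2q$. Also
$r(p)^2\le T^2/\log X=o(1)$, so $|r(n)|\le1$ for all $n$. The character
$\psi_0^2$ is non-principal, so (b) gives
\begin{equation}\label{mertens}
\sum_{p\in\mathcal P}r(p)^2
=T^2\sum_{p\in\mathcal P}\frac{1+\Re(\psi_0(p)^2)}{2p}
=\Big(\frac{\log2}2+o(1)\Big)T^2 .
\end{equation}

The theorem will follow from two upper bounds and one lower bound.

\begin{prop}\label{res}
We have $\sum_{d\in\D}R(d)^2\ll X\RR$ and
$\sum_{d\in\D}R(d)^6\ll X^{1+\epsilon}$.
\end{prop}

\begin{prop}\label{second}
We have $\sum_{d\in\D}|\LF|^2\ll X^{1+\epsilon}$.
\end{prop}

\begin{prop}\label{first}
As $X\to\infty$,
$$
\Big|\sum_{d\in\D}\overline{\omega_{\psi_0}(d)}\,\LF R(d)^2\Big|
\ge X\RR\exp\big((\log2+o(1))T\big).
$$
\end{prop}

\section{Proof of Proposition \ref{res}}

Let $j\in\{2,6\}$. Expand $R(d)^j$ and apply Lemma~\ref{charsum} with
$\theta$ principal and $w=1$. This gives
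$$
\sum_{d\in\D}R(d)^j\ll
X\sum_{n_1\cdots n_j=\square}|r(n_1)\cdots r(n_j)|+X^{1/2}N^{4j/3},
$$
and the last term is at most $X^{13/18}$. In the sum on the right the $n_i$
are square-free, and every prime divides an even number of them. The sum
therefore equals $\RR$ if $j=2$. If $j=6$, it equals
$$
\prod_{p\in\mathcal P}\big(1+15r(p)^2+15r(p)^4+r(p)^6\big)
\le\exp\Big(31\sum_{p\in\mathcal P}r(p)^2\Big)\ll X^\epsilon
$$
by \eqref{mertens}. \qed

\section{Proof of Proposition \ref{second}}

By \eqref{afe}, it is enough to bound $\sum_{d\in\D}|A(d,\psi)|^2$ for each
primitive $\psi$ modulo $q$. Extend this sum to all integers $d\in(X,2X]$
and expand the square. The result is at most
$$
\sum_{m,n\text{ odd}}\frac1{\sqrt{mn}}
\Big|\sum_{X<d\le2X}\Big(\frac d{mn}\Big)
V_\psi\Big(\frac m{\sqrt d}\Big)V_\psi\Big(\frac n{\sqrt d}\Big)\Big|.
$$
The weight in the inner sum increases with $d$, and it is
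$O(e^{-(m+n)/\sqrt X})$ by \eqref{V}. If $mn$ is not a square, we use (a)
and partial summation. If $mn=k^2$, we bound the inner sum trivially; there
are $O(k^\epsilon)$ such pairs, and each has $m+n\ge k$. The total is
$$
\ll\Big(\sum_{n\ge1}n^\epsilon e^{-n/\sqrt X}\Big)^2
+X\sum_{k\ge1}k^{\epsilon-1}e^{-k/\sqrt X}\ll X^{1+\epsilon},
$$
as required. \qed

\section{Proof of Proposition \ref{first}}

Let $\xi$ be the non-principal character modulo $2q$ induced by
$\bar\psi_0^{\,2}$. For $u\ge 1$ coprime to $2q$, write $u=u_1u_2^2$ with
$u_1$ square-free, and define the multiplicative function
$$
\lambda(u)=\frac{\bar\psi_0(u_1)}{\sqrt{u_1}}\prod_{p\mid u}h(p),
\qquad\text{where}\quad h(p)=\frac{p^2}{p^2+p-\xi(p)}.
$$
Note that $|h(p)|\le1$ and $h(p)=1+O(1/p)$.

\begin{lem}\label{twisted}
There is a constant $C\ne0$, depending only on $q$, $F$ and $\psi_0$, such
that for all $u\ge1$ coprime to $2q$,
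$$
\sum_{d\in\D}\overline{\omega_{\psi_0}(d)}\,\LF\cchi(u)
=CX\lambda(u)+O(X^{11/12}u^{1/3}).
$$
\end{lem}

\begin{proof}
By \eqref{afe},
$$
\overline{\omega_{\psi_0}(d)}\,\LF=\sum_\psi c_\psi
\Big(\overline{\omega_{\psi_0}(d)}\,A(d,\psi)
+\overline{\omega_{\psi_0}(d)}\,\omega_\psi(d)\,A(d,\bar\psi)\Big).
$$
Each factor in front of an $A$ is a constant multiple of $\theta(d)$ for
some character $\theta$ modulo $q$. In the first term
$\theta=\bar\psi_0\cdot\big(\frac\cdot q\big)$, which is non-principal
because $\psi_0$ is not real. In the second term $\theta=\bar\psi_0\psi$,
which is principal only for $\psi=\psi_0$, and then the factor is $1$.

Insert the series for each $A$, and apply Lemma~\ref{charsum} with $un$ in
place of $n$ and with $w(t)=V_\psi(n/\sqrt t)$. By \eqref{V}, the error
terms add up to
$$
\ll X^{1/2}u^{1/3}\sum_{n\ge1}n^{-1/6}e^{-n/\sqrt X}\ll X^{11/12}u^{1/3}.
$$
Main terms come only from $A(d,\bar\psi_0)$, and only from $n=u_1k^2$ with
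$(k,2q)=1$. Writing $V=V_{\psi_0}$, their sum is
\begin{equation}\label{diag}
c_{\psi_0}\kappa\,\frac{\bar\psi_0(u_1)}{\sqrt{u_1}}\int_X^{2X}S(t)\,dt,
\qquad
S(t)=\sum_{k\ge1}\frac{\xi(k)}k\,g(uk)\,V\Big(\frac{u_1k^2}{\sqrt t}\Big).
\end{equation}

To evaluate $S(t)$, we first observe that for all $x>0$,
\begin{equation}\label{L1}
\sum_{j\ge1}\frac{\xi(j)}jV(xj^2)=L(1,\xi)+O(x^{1/4}).
\end{equation}
Indeed, put $J=x^{-1/4}$. Since $\xi$ has bounded partial sums and $V$ is
decreasing, the terms $j>J$ contribute $O(1/J)$ both to this series and to
$\sum_j\xi(j)/j$. By \eqref{V}, the contributions of $j\le J$ to the two
series differ by $O(Jx^{1/2})$. This proves \eqref{L1}.

Next, $g(uk)=g(u)\sum_{\ell\mid k,\,(\ell,u)=1}\mu(\ell)/\sigma(\ell)$,
where $\sigma$ is the sum of divisors function. Writing $k=\ell j$ and
using \eqref{L1}, we find for $X\le t\le2X$ that
\begin{align*}
S(t)&=g(u)\sum_{(\ell,u)=1}\frac{\mu(\ell)\xi(\ell)}{\ell\sigma(\ell)}
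\Big(L(1,\xi)+O\big(\ell^{1/2}u_1^{1/4}X^{-1/8}\big)\Big)\\
&=L(1,\xi)\prod_p\Big(1-\frac{\xi(p)}{p(p+1)}\Big)\prod_{p\mid u}h(p)
+O\big(u_1^{1/4}X^{-1/8}\big).
\end{align*}
Hence the main terms in \eqref{diag} add up to $CX\lambda(u)+O(X^{7/8})$,
where
$$
C=c_{\psi_0}\kappa L(1,\xi)\prod_p\Big(1-\frac{\xi(p)}{p(p+1)}\Big).
$$
The product converges absolutely and has no zero factor, so $C\ne0$ by (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{first}]
Expand $R(d)^2$ and apply Lemma~\ref{twisted}. Since
$X^{11/12}N^{8/3}=X^{107/108}$, we get
\begin{equation}\label{expand}
\sum_{d\in\D}\overline{\omega_{\psi_0}(d)}\,\LF R(d)^2
=CX\sum_{m,n\le N}r(m)r(n)\lambda(mn)+o(X).
\end{equation}

We remove the condition $m,n\le N$ by Rankin's trick. Take
$\alpha=1/(2\log\log X)$, so that $p^\alpha\le e$ for $p\in\mathcal P$ and
$N^{-\alpha}=\exp(-\frac{25}{18}T^2)$. The terms with $\max(m,n)>N$ have
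total absolute value at most
\begin{align*}
2\sum_{m,n\ge1}\Big(\frac mN\Big)^\alpha|r(m)r(n)\lambda(mn)|
&\le2N^{-\alpha}\prod_{p\in\mathcal P}
\Big(1+e\,r(p)^2+(1+e)\frac Tp\Big)\\
&\le2\exp\Big(\Big(-\frac{25}{18}+\frac{e\log2}2+o(1)\Big)T^2\Big),
\end{align*}
by \eqref{mertens} and (b). This is $o(1)$, because $e\log2<2$.

The sum over all $m,n\ge1$ equals $\prod_{p\in\mathcal P}E_p$, where
$$
E_p=1+h(p)\Big(r(p)^2+\frac{2r(p)\bar\psi_0(p)}{\sqrt p}\Big).
$$
By the choice of $r(p)$, and since $h(p)=1+O(1/p)$,
$$
|E_p|\ge\Re(E_p)=1+r(p)^2+\frac{2r(p)^2}T+O\Big(\frac{T^2}{p^2}\Big).
$$
Both $r(p)$ and $T/p$ are $o(1)$ uniformly on $\mathcal P$, and
$\sum_{p\in\mathcal P}T^2/p^2\ll T^2/\log X=o(1)$. Therefore, by
\eqref{mertens},
$$
\sum_{p\in\mathcal P}\log\frac{|E_p|}{1+r(p)^2}
\ge\frac{2+o(1)}T\sum_{p\in\mathcal P}r(p)^2+o(1)=(\log2+o(1))T.
$$
Thus the right side of \eqref{expand} has modulus at least
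$|C|X\RR\exp((\log2+o(1))T)-o(X)$. As $C\ne0$, $\RR\ge1$ and $T\to\infty$,
the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

The threshold in the theorem is $e^{2T/3}$. Let $\mathcal S$ be the set of
$d\in\D$ with $|\LF|>e^{2T/3}$. By Proposition~\ref{res}, the
$d\notin\mathcal S$ contribute $O(X\RR e^{2T/3})$ to the sum in
Proposition~\ref{first}. This is negligible against the lower bound there,
since $2/3<\log2$. Hence, for large $X$, H\"older's inequality gives
\begin{align*}
X&\le\sum_{d\in\mathcal S}|\LF|\,R(d)^2\\
&\le|\mathcal S|^{1/6}\Big(\sum_{d\in\D}|\LF|^2\Big)^{1/2}
\Big(\sum_{d\in\D}R(d)^6\Big)^{1/3}.
\end{align*}
By Propositions~\ref{res} and~\ref{second}, the right side is
$\ll|\mathcal S|^{1/6}X^{5(1+\epsilon)/6}$. So
$|\mathcal S|\gg X^{1-5\epsilon}$, and replacing $\epsilon$ by $\epsilon/5$
gives the theorem. \qed

\end{document}
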